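\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cF}{\mathcal F}

\begin{document}

\title{\textbf{Leaning spikes on sunlit snow:\\ an exact tilt law for model penitentes}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\emph{Penitentes} are blades of snow that lean towards the sun. Simulations have reproduced this tilt with a diffusion equation whose nonlocal source accounts for scattered light and shadows. Here we prove that the full nonlinear equation produces it. For every smooth periodic initial profile, all shadows disappear within an explicit time, after which no face turned away from the sun is steeper than the beam. For every sufficiently large spacing, and a wide range of solar elevations, we construct permanent tilted penitentes. Their backs are flat and exactly parallel to the sunlight, and their height is proportional to their spacing. Their limiting tilt and drift speed follow from one elementary equation. Above an explicit critical elevation the sunward face becomes vertical, and the tilt is half the zenith angle.
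\end{abstract}

\section*{Introduction}

Sunlight falls evenly on a snowfield, yet it can leave behind a very uneven surface. In the cold, dry air of high mountains it carves blades known as \emph{penitentes}, which lean towards the midday sun \cite{Mat,Lli,Warren}. Hollows collect light scattered by their walls and lose snow faster than crests. The process has been reproduced in the laboratory \cite{BBB}.

Betterton \cite{Bet} turned this feedback into a nonlocal equation and estimated the growth of small ripples. Claudin \emph{et al.} \cite{Cla} added heat conduction and vapor diffusion in a linear stability analysis. Both works assume normal incidence. Developed structures have been studied numerically. Cathles, Abbot and MacAyeal \cite{Cat} used radiative transfer to explain their orientation and geographic range. The closest work is that of Guilleminot and Olea \cite{GO}, who added oblique light and shadows to a model based on \cite{Bet} and observed tilting in two simulations. We know of no earlier proof of tilting in these models, and of no formula for the angle.

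Related ideas occur in surface physics. Without shadows, our equation is a model of growth proportional to the exposure angle \cite{KBR,YG}. For ion erosion, Carter \cite{Car} argued that shadowing turns ripples into sawteeth, and Pearson and Bradley \cite{PB} explained terrace slopes through shocks in a local equation. Our tangency condition is of the kind familiar for shocks with a nonconvex flux \cite{Ole}. Here the flux is generated by nonlocal reflection and has to be found together with the profile.

This article treats the model of \cite{GO} analytically, keeping diffusion, lines of sight and shadows. Theorem \ref{t1} shows how an arbitrary profile adjusts to the beam. Theorem \ref{t2} constructs tilted spikes that persist for all time and gives their angle.

\section{Model for the ablating surface}

The equations of \cite{GO} for the thermal energy $U$ and the height $h$ are
\[
U_t=I_0\alpha[\chi+(1-\alpha)\Xi]+DU_{xx},\qquad h_t=-KU_t .
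\]
Here $\chi$ indicates direct light, and $\Theta=\pi\Xi$ is the angle subtended by the lit snow visible from $x$. The sum $h+KU$ is independent of time. We take it independent of $x$ too, so that diffusion acts on the height, as in \cite{Bet}.

Let $\rho=1-\alpha\in(0,1)$ be the albedo and put $v_0=KI_0\alpha\rho/\pi$. With lengths in units of $D/v_0$ and times in units of $D/v_0^2$,
\begin{equation}\label{pde}
h_t=h_{xx}-\beta\chi-\Theta,\qquad \beta=\pi/\rho .
\end{equation}
Profiles have period $L$. Large $L$ is equivalent to weak diffusion at a fixed physical spacing.

\subsection{Horizons and lines of sight}

The elevations of the right and left horizons are given by
\[
\tan\theta_\pm(x)=\sup_{r>0}\frac{h(x\pm r)-h(x)}{r}.
\]
The rays that leave $x$ through the air and hit snow fill an angle $\theta_++\theta_-$. Integrating over them,
\begin{equation}\label{Theta}
\Theta(x)=\int\chi(\text{first point hit})\,d\theta,\qquad 0\le\Theta\le\theta_++\theta_-<\pi .
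\end{equation}

\subsection{Shadows and grazing light}

The sun is on the left, at elevation $\phi\in(0,\pi/2)$, and $m=\tan\phi$. A point is \emph{lit} if $\theta_-<\phi$, \emph{shaded} if $\theta_->\phi$, and \emph{grazing} otherwise. We require $\chi=1$, $\chi=0$ and $0\le\chi\le1$, respectively. This is the usual interpretation of a discontinuous source \cite{Fil}, and it is what remains of any smoothing of the shadow edge. The same $\chi$ governs absorption and scattering.

The shaded points are those below the \emph{shadow envelope}
\[
\hat h(x)=\sup_{y\le x}\,[h(y)-m(x-y)],
\]
and $d=\max(\hat h-h)$ is the depth of the deepest shadow. If $h_x>-m$ everywhere, then $\chi=1$ and the sun's direction drops out of \eqref{pde}. Tilting is therefore a finite-amplitude effect in this model.

A \emph{solution} is a pair $(h,\chi)$, with $h$ and $h_x$ continuous and $\chi$ measurable, that obeys these rules and satisfies \eqref{pde} in distributions.

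\section{Method and results}

We follow the shadows with the maximum principle. We then construct permanent profiles with Schauder's theorem: a continuous map of a nonempty compact convex subset of a locally convex space into itself has a fixed point.

\subsection{Disappearance of the shadows}

\begin{theorem}\label{t1}
Let $h_0$ be $C^2$ and periodic, with $|h_0'|\le\Lambda$. A solution starting from $h_0$ exists for all time, and every such solution satisfies
\begin{gather}
d(t)\le\max\{d(0)-(\beta-\pi)t,\,0\},\label{ext}\\
-\pi t-6\Lambda\sqrt t\ \le\ h-\min\{h_0,\hat h_0-\beta t\}\ \le\ 2\Lambda\sqrt t .\label{env}
\end{gather}
In particular, $h_x\ge-m$ everywhere for $t\ge t_*=d(0)/(\beta-\pi)$.
\end{theorem}

For small albedo and weak diffusion, the profile at time $t_*$ is thus close to a translate of $\hat h_0$. Each shaded stretch has been replaced by a segment along the beam.

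\begin{proof}
\emph{Existence.} Write $\Theta(x)=\int_{|y-x|\le L}k(x,y)\chi(y)\,dy$. Here $k$ is the absolute $y$-derivative of the running maximum, outwards from $x$, of the elevation of $y$ seen from $x$. On bounded sets of $C^{1,1/2}$ we have $k=O(|y-x|^{-1/2})$. If profiles converge in $C^{1,1/2}$, their kernels converge at every $y$ that is strictly hidden, strictly visible, or a critical point of the elevation. Only countably many other $y$ remain, so the kernels converge in $L^1(dy)$.

Replace $\chi$ by a continuous function of $\theta_-$ falling from $1$ to $0$ on $[\phi-1/n,\phi+1/n]$. The source is bounded by $\beta+\pi$. Duhamel's formula therefore gives a compact continuous map on $C([0,t_1];C^{1,1/2})$, which has a fixed point. Along a subsequence, $h_n$ converges in this space and $\chi_n$ converges weakly-$*$. The limit obeys the rules for $\chi$, because $\theta_-$ converges uniformly, and it solves \eqref{pde}, because the kernels converge. A diagonal argument lets $t_1\to\infty$.

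\emph{Shadow depth.} For $0<\mu<m$, let $d_\mu(t)$ be the maximum of
\[
G=h(y,t)-h(x,t)-\mu(x-y),\qquad y\le x .
\]
A maximizer has $x-y<L$. If $d_\mu>(m-\mu)L$, it follows that $x$ is shaded. Maximality in $y$ gives $\tan\theta_-(y)\le\mu$, so $y$ is lit. Both conditions are open, so near the maximizer
\[
G_t-G_{xx}-G_{yy}=-\beta-\Theta(y)+\Theta(x)\le-(\beta-\pi).
\]
By the maximum principle, $d_\mu+(\beta-\pi)t$ is nonincreasing on every interval where $d_\mu>(m-\mu)L$. Letting $\mu\uparrow m$ proves \eqref{ext}.

\emph{Shape.} The heat flow $e^{t\partial_x^2}$ moves a $\Lambda$-Lipschitz function by at most $2\Lambda\sqrt t$. The bounds on the source give
\[
h\le h_0+2\Lambda\sqrt t,\qquad \hat h\ge\hat h_0-(\beta+\pi)t-2\Lambda\sqrt t .
\]
Let $w$ be the heat flow of the envelope of $h_0$ formed with slope $\mu$ in place of $m$. Since $w_x\ge-\mu$, every global maximum in $x$ of $h-w$ is lit. Hence $h\le w-\beta t$, and $\mu\uparrow m$ completes the upper bound.

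For the lower bound, fix $t_1$ and put
\[
\underline w=e^{t\partial_x^2}\min\{h_0,\hat h_0-\beta t_1\}-\pi t-4\Lambda\sqrt{t_1}.
\]
Then $\underline w\le\hat h$ for $t\le t_1$. Any point with $h<\underline w$ is therefore shaded, and there $h_t-h_{xx}\ge-\pi$. The maximum principle gives $h\ge\underline w$, which is the claim at $t=t_1$.
\end{proof}

\subsection{Permanent tilted penitentes}

Theorem \ref{t1} leaves open whether a tilted profile can survive diffusion. To show that it can, we look for travelling waves
\begin{equation}\label{tw}
h=H(x-ct)-(\beta+V+cm)t .
\end{equation}
Define
\[
f(\psi)=\psi-\frac{\rho\psi^2}{2\pi},\qquad \phi_c=f(\pi/2)=\frac\pi2\Big(1-\frac\rho4\Big).
\]
For $\phi<\phi_c$, put
\begin{equation}\label{cstar}
c_*=\max_{0<\psi<\pi/2}\frac{f(\psi)-\phi}{\tan\psi+m}>0 .
\end{equation}
Since $f(\arctan p)$ is strictly concave for $p\ge0$, the maximizer $\psi_*$ is unique. With $p_*=\tan\psi_*$, it satisfies
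\begin{equation}\label{law}
\frac{f(\psi_*)-\phi}{p_*+m}=\Big(1-\frac{\rho\psi_*}{\pi}\Big)\cos^2\psi_*=c_* .
\end{equation}
In particular $p_*>m$ and $1/(1+p_*^2)<2c_*$. We assume that
\begin{equation}\label{hyp}
\phi>\rho\Big(\frac\pi4+\arctan\frac m2\Big).
\end{equation}
For $\rho\le1/2$ this holds whenever $\phi\ge31^\circ$: it holds at $31^\circ$, and the difference of the two sides increases with $\phi$.

\begin{theorem}\label{t2}
Assume \eqref{hyp}. In each case below, for every sufficiently large $L$, equation \eqref{pde} has an $L$-periodic solution \eqref{tw} with $c>0$ and $V=\phi+O(L^{-1/2})$. The profile $H\in C^{1,1}$ has its crest at $0$, a sunward face $[-a,0]$, and a flat back along the beam:
\[
H'=-m\quad\text{on }[\sqrt L,\,L-a].
\]
\begin{enumerate}
\item[(a)] Let $\phi<\phi_c$ and fix $\varepsilon>0$. Then $|c-c_*|<\varepsilon$ and $a/L<m/(m+p_*)+\varepsilon$. Moreover,
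\[
H'>p_*-\varepsilon\ \text{ on }[-a+\sqrt L,-\sqrt L],\qquad H'<p_*+\varepsilon\ \text{ on }[-\sigma L,0],
\]
where $\sigma>0$ is independent of $L$.
\item[(b)] Let $\phi>\phi_c$ and $\rho\le1/2$. Then $c=O(L^{-1/2})$ and $a=O(\sqrt L)$.
\end{enumerate}
\end{theorem}

The back covers more than half of the period, so the height exceeds $mL/2$. Letting $\varepsilon\to0$ slowly as $L\to\infty$, the bisector of the crest leans towards the sun by the limiting angle
\begin{equation}\label{tilt}
\text{tilt from the vertical}=
\begin{cases}
(\psi_*-\phi)/2&\text{in case (a)},\\
(\pi/2-\phi)/2&\text{in case (b)}.
\end{cases}
\end{equation}
At the albedo $\rho=1/2$ used in \cite{GO}, $\phi_c=78.75^\circ$. Equation \eqref{law} then gives $\psi_*\approx71^\circ$ for $\phi=45^\circ$, and $\psi_*\approx79^\circ$ for $\phi=60^\circ$.

The rest of this section proves Theorem \ref{t2}. We write $N=\sqrt L$. Constants $C$ depend only on $\rho$ and $\phi$. The symbols $O$ and $o$ refer to $L\to\infty$ with all other parameters fixed, uniformly over the trial profiles.

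\subsection{Geometry of one tooth}

With $q=H'+m$, the wave equation is
\begin{equation}\label{ode}
q_x=-cq+\Theta-V-\beta(1-\chi).
\end{equation}
A trial profile has $H(0)=0$ and three parts.
\begin{itemize}
\item On the \emph{cap} $[0,N]$, we require $q(0)=m$, $q(N)=0$, $0\le q\le me^{-x\cos^2\phi}$ and $|q_x|\le C$. Caps form a compact convex subset of $C[0,N]$.
\item On the \emph{facet} $[N,L-a]$, we have $q=0$.
\item On the \emph{front}, we use the distance $s=-x\in[0,a]$, the depth $u(s)=-H(-s)$ and the continuous slope $p=u'=q-m$. From now on primes on $u,p,q$ denote $d/ds$.
\end{itemize}
The height of the front above the line of the adjacent facet is $W(s)=\int_s^aq$. Periodicity means
\begin{equation}\label{per}
W(0)=mL-\int_{\rm cap}q=mL-O(1).
\end{equation}
All our trial fronts will have $a\le L/2$, $u\ge-O(1)$ and $W>0$ on $[0,a)$.

The elevation $\theta(x)$ of the next front, seen from the cap, is given by
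\[
\tan\theta(x)=\max_{0\le\xi\le a}\frac{-u(\xi)-H(x)}{L-\xi-x}.
\]
It is nonnegative, strictly increasing and $O(1/N)$, with $\theta(N)-\theta(N/2)\ge m/(4N)$.

\begin{lemma}\label{cap}
Given a trial profile and $0\le c\le C$, there is a unique $V$ for which the solution of
\[
q_x=-cq+\arctan(m-q)+\theta(x)-V,\qquad q(0)=m,
\]
has minimum zero on $[0,N]$. It vanishes at one point $b<N$, and $V=\phi+\theta(b)$. Setting $q=0$ beyond $b$ gives a nonincreasing cap. This cap and $V$ depend continuously on the data.
\end{lemma}

\begin{proof}
For $x>0$ the solution decreases strictly with $V$, from $+\infty$ to $-\infty$. This gives existence, uniqueness and continuity of $V$. At the first zero $b$ we have $q_x\le0$, so $V\ge\phi+\theta(b)$. Thus on $[0,b]$,
\[
q_x\le-q\cos^2\phi-[\theta(b)-\theta(x)].
\]
If $b=N$, this inequality produces a zero at $x=O(\log L)$, a contradiction. So $b$ is an interior minimum and $V=\phi+\theta(b)$. Since $\theta$ increases strictly, there is no later zero, and $b$ is continuous in the data.
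\end{proof}

From now on $V$ is the value given by the lemma, so $V=\phi+O(1/N)$. Suppose that the lemma reproduces the trial cap, that $q\ge0$, and that the crest is the highest point. Since $q\ge0$, a facet can be seen only from its right. On $[0,b]$ we therefore have $\Theta=\arctan(m-q)+\theta$, and \eqref{ode} holds with $\chi=1$. On the grazing segment $[b,L-a]$ we have $\Theta=\phi+\theta_+$, and \eqref{ode} holds with
\begin{equation}\label{chi}
\chi=1-\frac{\theta_+-(V-\phi)}{\beta}.
\end{equation}
This lies in $[1/2,1]$, because $\theta_+$ increases down the facet.

It remains to find the light received by the front. Define the extreme chord slopes
\[
S(s)=\sup_{0\le\xi<s}\frac{u(s)-u(\xi)}{s-\xi},\qquad
T(s)=\inf_{s<\xi\le a}\frac{u(\xi)-u(s)}{\xi-s},
\]
so that $T\le p\le S$. For $0\le\vartheta<\pi/2$, put
\[
y(\vartheta)=\max_{0\le\xi\le a}\Big[\xi+\frac{W(\xi)}{m+\tan\vartheta}\Big],\qquad
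\tan e(s,\vartheta)=\frac{W(s)}{y(\vartheta)-s}-m .
\]
In the coordinate $s$, the part of the adjacent facet where $\theta_+>\vartheta$ is $[a,y(\vartheta))$. Its upper end lies at depression angle $e(s,\vartheta)$ from the point $s$. Its visible part therefore subtends $(\arctan T-e)_+$, where $z_+=\max(z,0)$. More distant facets are hidden by crests. Integrating \eqref{chi} over these level sets gives $\Theta-V=\cF$, where
\begin{equation}\label{F}
\begin{gathered}
\cF=\arctan S+\theta_--\Delta(s,\arctan T)-V,\\
\Delta(s,\psi)=\frac1\beta\int_{V-\phi}^{\pi/2}\big(\psi-e(s,\vartheta)\big)_+\,d\vartheta .
\end{gathered}
\end{equation}
For general trial profiles we take \eqref{F} as a definition. A profile with a self-reproducing cap is a travelling wave if its front satisfies
\begin{equation}\label{front}
p'=cq-\cF,\qquad p(0)=0,\qquad q(a)=0,\qquad q>0\text{ on }[0,a),\qquad u\ge0 .
\end{equation}
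Indeed, the points with $q>0$ are then lit, and all others are grazing.

The function $\Delta$ is nondecreasing in $\psi$, with slope at most $\rho/2<1$. Also $e\le\vartheta$, by the definition of $y$. Consequently
\begin{align}
\cF&\ge\psi+\theta_--\Delta(s,\psi)-V&&\text{if }\psi\le\arctan S,\label{mono}\\
\cF&\le\arctan S-\frac{(\arctan T)^2}{2\beta}+\theta_--\phi+o(1)&&\text{if }T\ge0.\label{up}
\end{align}

The main geometric estimate says that deeper points gain light, even though the facet they see is dimmer. For $0\le\tau\le\phi$ define
\[
\Gamma(\tau)=\tau-\rho\Big[\arctan\frac{\tan\tau}2+\frac{\pi\tan\tau}{4m}\Big].
\]
This function is concave and vanishes at $0$. Condition \eqref{hyp} says that $\kappa=\Gamma(\phi)/\phi>0$. Hence $\Gamma(\tau)\ge\kappa\tau$ and $\Gamma'(0)\ge\kappa$.

\begin{lemma}\label{gain}
Let $0\le\psi<\pi/2$, and suppose that $u(\xi)\ge\xi\tan\psi-\zeta L$ on $[0,a]$. Then at every $s<a$ with $0\le\theta_-\le\phi$,
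\[
\theta_--\Delta(s,\psi)\ge-\frac{\psi^2}{2\beta}+\Gamma(\theta_-)-C\zeta-o(1).
\]
\end{lemma}

\begin{proof}
Put $\lambda=\tan\theta_-/m$. The horizon is at least as high as the facet point at $L-N$, so $W(s)\ge m(1-\lambda)(L-N-s)$. For $\vartheta\le\psi$, the hypothesis gives $y(\vartheta)\le mL_1/(m+\tan\vartheta)$, with $L_1=(1+\zeta/m)L$. Therefore
\[
\frac{L_1-s}{y(\vartheta)-s}\ge\frac{m+\tan\vartheta}{m}.
\]
Since $s\le L/2$, we obtain
\[
m+\tan e\ge(1-C\zeta-o(1))(1-\lambda)(m+\tan\vartheta).
\]
It follows, uniformly in $\vartheta$, that $e\ge\arctan[(1-\lambda)\tan\vartheta-\lambda m]-C\zeta-o(1)$. Maximizing over $\vartheta$ and over $z$, respectively, gives
\begin{gather*}
\vartheta-\arctan[(1-\lambda)\tan\vartheta]\le\arcsin\frac{\lambda}{2-\lambda}\le\frac{\pi\lambda}2,\\
\arctan z-\arctan(z-\lambda m)\le2\arctan\frac{\lambda m}2 .
\end{gather*}
Thus $\vartheta-e\le J:=\pi\lambda/2+2\arctan(\lambda m/2)+C\zeta+o(1)$ for $\vartheta\le\psi$. As $e$ is nondecreasing in $\vartheta$, we get $(\psi-e)_+\le(\psi-\vartheta)_++J$ for all $\vartheta$. Integration yields $\Delta\le\psi^2/(2\beta)+\rho J/2$, which is the claim.
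\end{proof}

\subsection{Sun below the critical elevation}

We solve a modified version of \eqref{front} and then show that the modifications have no effect. For $p\ge0$ let
\[
R(p)=c_*(p+m)+\phi-f(\arctan p).
\]
By \eqref{cstar}, $R\ge0$, with equality only at $p_*$. The solution of $P'=R(P)$, $P(0)=0$, increases to $p_*$. Choose, in this order:
\begin{itemize}
\item $p_0\in(m,p_*)$ sufficiently close to $p_*$, with $1/(1+p_0^2)<2c_*$;
\item $p_1\in(p_0,p_*)$ with $f(\arctan p_1)-\phi>c_*(p_0+m)$;
\item $s_0$ with $P(s_0)>p_1$;
\item a sufficiently small $\delta>0$, and then a sufficiently large $L$.
\end{itemize}

\paragraph{The fixed point.}
The unknowns are a cap, a speed $c\in[c_*-\sqrt\delta,\,c_*+\delta^2]$, and $F\in L^2(0,L)$ with $g\le F\le\pi$, where
\[
g(s)=\begin{cases}
-2\pi,&0\le s<s_0,\\
c(p_0+m)+s/L,&s_0\le s<\delta L,\\
c(p_*+m+\delta^2),&\delta L\le s\le L.
\end{cases}
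\]
These triples form a compact convex set when $L^2$ carries its weak topology. Define the front by
\begin{equation}\label{int}
q(s)=\int_s^ae^{-c(\xi-s)}F(\xi)\,d\xi ,
\end{equation}
so that $p'=cq-F$ and $q(a)=0$. The quantity $W(0)=c^{-1}\int_0^a(1-e^{-c\xi})F\,d\xi$ is $O(1)$ for $a\le s_0$ and strictly increasing afterwards. Hence \eqref{per} determines $a$. Since $p_0>m$, we have $L/C\le a\le L/2$. From \eqref{int}, $q>0$ on $[s_0,a)$, $|p|+|p'|\le C$, and
\begin{equation}\label{slopes}
p\ge p_0\ \text{ on }[s_0,\delta L],\qquad p\ge p_*+\delta^2-Ce^{-c(a-s)}\ \text{ on }[\delta L,a].
\end{equation}
In particular, $S\ge p_*$ on $[\delta L,a]$; near $a$, use the chord from $\delta L$. Also $u(\xi)\ge p_*\xi-(p_*-p_0)\delta L-O(1)$.

We make two temporary changes in $\cF$. On $[0,s_0)$ we replace $S$ and $T$ by $p$. In computing $\theta_-$ we ignore the points $\xi\le\delta L$. Neither change affects \eqref{mono}, \eqref{up} or Lemma \ref{gain}. By \eqref{slopes}, we have $0\le\theta_-\le\phi$ and
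\begin{equation}\label{hor}
\theta_-\le Cs/L+o(1)\ \text{ on }[0,\delta L],\qquad \tan\theta_-\ge m\delta/2\ \text{ on }[\delta L/2,a].
\end{equation}
Lemma \ref{gain} and \eqref{mono} give, for $0\le\psi\le\min\{\psi_*,\arctan S\}$,
\begin{equation}\label{low}
\cF\ge f(\psi)-\phi+\kappa\theta_--C(p_*-p_0)\delta-o(1).
\end{equation}

Now update the cap by Lemma \ref{cap}. Replace $c$ by the point of its interval nearest to $c+p(0)$. Replace $F$ by $\max\{\cF,g\}$ on $[0,a)$ and by $g$ beyond, with $g$ evaluated at the new speed. This maps the set into itself. Convergence of triples implies convergence of $a$ and uniform convergence of slopes, hence bounded convergence of the new $F$ almost everywhere. The map is therefore continuous and has a fixed point, which we now examine.

\paragraph{Step 1: the slope at the crest is nonnegative.}
If $p(0)<0$, the rule for the speed forces $c=c_*-\sqrt\delta$. By \eqref{slopes} there is a first point where $p=p_*$. Just before it, \eqref{low} gives
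\[
p'\le-\sqrt\delta\,(p_*+m)+C\delta<0,
\]
which is impossible. Thus either $p(0)=0$, or $p(0)>0$ and $c=c_*+\delta^2$.

\paragraph{Step 2: the crest region.}
If $p(0)=0$, then \eqref{up} and \eqref{low} give $|p'-R(p)|\le C\sqrt\delta$ on $[0,s_0)$, as long as $0\le p\le p_*$. For small $\delta$, Gronwall's inequality makes $p$ close to $P$ in $C^1$ there. If $p(0)>0$, then \eqref{up} gives $p'\ge R(p)+\delta^2q-o(1)>R(p)$. In both cases $p'>0$ on $[0,s_0)$ and $p(s_0)>p_1$. In particular $u\ge0$ on the whole front.

\paragraph{Step 3: $p$ is nondecreasing on $[0,\delta L-N]$.}
Put $z=-p'=F-cq$ and $Z(s)=\sup_{[0,s]}z$. On $(s_0,\delta L)$ the functions $S,T,\theta_-$, and hence $z$, are Lipschitz. We differentiate $\cF$ at almost every point where $z>0$. There $T<p<S$, so the extreme chords have positive length. With $\xi$ the other end of the relevant chord,
\[
S'=\frac{p-S}{s-\xi}=\frac1{(s-\xi)^2}\int_\xi^s(v-\xi)p'(v)\,dv\ge-\frac Z2,\qquad T'=\frac{T-p}{\xi-s}<0 .
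\]
The left horizon lies within one period, so $(\tan\theta_-)'\ge p/L$. Since $W\ge(m-C\delta)L$ and $y\le L$, we have $\tan e\ge-C\delta$, and
\[
-\partial_se=\frac{\cos^2e\,(p-\tan e)(m+\tan e)}{W}\le\frac pL\Big(1+\frac1{2m}\Big)+\frac{C\delta}L .
\]
A decrease of $T$ can only increase $\cF$. Using $S\ge p_0$ and $1-\frac\rho2(1+\frac1{2m})\ge\Gamma'(0)\ge\kappa$, we find
\[
\cF'\ge-\frac{Z}{2(1+p_0^2)}+\frac{\kappa m-C\delta}{L}.
\]
As $g'=1/L$, it follows that, almost everywhere on $\{z>0\}$,
\[
z'\ge cz-(c-\eta)Z+\frac1{CL},\qquad \eta=c-\frac1{2(1+p_0^2)}.
\]
By the choice of $p_0$, $\eta$ has a positive lower bound independent of $L$.

Suppose $z$ has a positive maximum on $[s_0,\delta L-N]$, using its right limit at $s_0$. At that point $z=Z$, so the inequality forces $z$ to increase. By continuation, $z=Z$ and $z'\ge\eta z+1/(CL)$ up to $\delta L$. Then $z$ reaches $(e^{\eta N}-1)/(\eta CL)$, contradicting $|z|\le C$.

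\paragraph{Step 4: the lower cutoff is inactive.}
On $[s_0,\delta L)$, Steps 2 and 3 give $S\ge p_1-o(1)$. Then $\cF>g$ by \eqref{low} and the choice of $p_1$. On $[\delta L,a)$, take $\psi=\psi_*$ in \eqref{low} and use \eqref{hor}:
\[
\cF-g\ge\kappa\arctan(m\delta/2)-C(p_*-p_0)\delta-C\delta^2-o(1)>0 .
\]
On $[0,s_0)$, $\cF\ge-2\pi$ is immediate. Hence $F=\cF$ on $[0,a)$.

\paragraph{Step 5: selection of the speed and the angle.}
Take any sequence of fixed points with $L\to\infty$, and points $r>s_0$ with $r=o(L)$ and $p'(r)\to0$. We claim that
\begin{equation}\label{sel}
R(p(r))+(c-c_*)q(r)\le o(1).
\end{equation}
Put $\psi_r=\arctan T(r)$, which is positive by \eqref{slopes}. Since $S(r)=p(r)$, \eqref{up} gives
\begin{equation}\label{bal}
cq(r)\le\arctan p(r)-\frac{\psi_r^2}{2\beta}-\phi+o(1).
\end{equation}
So it suffices to show that $p(r)-T(r)\to0$.

Suppose that this difference stays above a positive constant along a subsequence. Let $\xi_1$ attain $T(r)$. By Step 3, the chords from $r$ that end at or before $\delta L/2$ have slope at least $p(r)$. Let $\xi_0$ be the last point of $[\delta L/2,\xi_1]$ where the chord from $r$ has slope at least $p(r)$. That slope equals $p(r)$, and
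\[
q(\xi_0)\le q(r).
\]
Since slopes are bounded, $\xi_1-\xi_0$ is at least a fixed multiple of $L$.

For $s\in[\xi_0,\xi_0+N]$, the chord from $r$ gives $S(s)\ge p(r)-o(1)$, and the chord to $\xi_1$ gives $T(s)\le T(r)$. Moreover $u(\xi)\ge T(r)\xi-Cr$ on $[0,a]$, so Lemma \ref{gain} applies with $\psi=\psi_r$ and $\zeta=o(1)$. Together with \eqref{bal} and \eqref{hor}, it gives
\[
F(s)\ge cq(r)+\kappa\arctan(m\delta/2)-o(1).
\]
By \eqref{int}, $q(\xi_0)>q(r)$ for large $L$. This contradiction proves \eqref{sel}.

By Step 3, every interval of length $N$ in $(s_0,\delta L/2)$ contains a point $r$ with $0\le p'(r)\le C/N$. Since $R\ge0$, \eqref{sel} implies $c\le c_*+o(1)$. The alternative $c=c_*+\delta^2$ in Step 1 is excluded for large $L$, and so $p(0)=0$.

Inequality \eqref{sel} also gives $R(p(r))\le C\sqrt\delta$. Thus $p(r)$ is as close to $p_*$ as we wish when $\delta$ is small. If there were sequences $\sigma\to0$ and $L\to\infty$ with $p(\sigma L)\ge p_*+\varepsilon$, a point $r=o(L)$ beyond $\sigma L$ would contradict this. Hence $p<p_*+\varepsilon$ on $[0,\sigma L]$ for some fixed $\sigma>0$.

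\paragraph{Step 6: removal of the two changes.}
Since $u$ increases on $[0,\delta L]$, the points ignored in $\theta_-$ do not affect the horizon. On $[0,s_0]$ we have $S=p$, because $p$ increases there.

By Step 2, $p(s_0)$ is close to $P(s_0)<p_*$. By Steps 3 and 5, $p$ therefore exceeds $p(s_0)$ by a fixed margin on $[2N,\delta L-N]$. By \eqref{slopes}, the integral of $(p(s_0)-p)_+$ over $[\delta L-N,a]$ is $O(N)$. Every forward chord from a point $s\le s_0$ thus has slope at least $p(s)$, so $T=p$ there.

The fixed point therefore solves \eqref{front} with the true $\cF$. The remaining estimates in Theorem \ref{t2}(a) follow from \eqref{slopes} and \eqref{per}. \qed

\subsection{Sun above the critical elevation}

Now let $\rho\le1/2$ and $\nu=\phi-\phi_c>0$. Then $\phi>7\pi/16$, so $m>5$ and $\nu<\pi/16<0.2$. We first note that
\begin{equation}\label{Gam}
\Gamma(\tau)\ge\min\{0.6\tan\tau,\,0.24\}.
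\end{equation}
For $\tan\tau\le0.4$, this follows from $\tau\ge0.95\tan\tau$ and $\Gamma\ge\tau-0.33\tan\tau$. For larger $\tau$ it follows from concavity, since $\Gamma(\phi)\ge\phi/2-\pi/8>0.24$.

Parametrize the front by $\omega=1-W(s)/W(0)\in[0,1]$. Write $q=\sqrt{2W(0)E}$ and $c=\gamma/\sqrt{2W(0)}$. The problem $p'=cq-F$, $p(0)=0$, $q(a)=0$ becomes
\begin{equation}\label{E}
\frac{dE}{d\omega}=\gamma\sqrt E-F,\qquad E(0)=\frac{m^2}{2W(0)},\qquad E(1)=0 .
\end{equation}
Put $\omega_1=1.8\nu/m$ and fix a small $\delta>0$ depending only on $\rho$ and $\phi$. The unknowns are a cap and $F\in L^2(0,1)$, again with the weak topology. We require $-2\pi\le F\le\pi$ and
\begin{equation}\label{class}
\begin{aligned}
F&\le-\nu+m\omega+\delta&&\text{on }[0,\omega_1],\\
F&\ge-\nu+\min\{0.6m\omega,\,0.24\}-\delta&&\text{on }[\delta,1].
\end{aligned}
\end{equation}
For small $\delta$, these bounds imply
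\[
\int_0^\omega F\le-0.05\nu\omega\ \ (\omega\le\omega_1),\qquad F\ge1/C\ \text{ on }[\omega_1,1],\qquad \int_0^1F\ge0.02 .
\]

For $\gamma\ge0$, solve \eqref{E} forwards from $0$ and backwards from $1$, up to $\omega_1$. The forward solution is at least $E(0)+0.05\nu\omega$, and its value at $\omega_1$ increases strictly and without bound with $\gamma$. The backward solution is unique because $\sqrt E$ is monotone. It is positive for $\omega<1$, at most $\pi$, and nonincreasing in $\gamma$. At $\gamma=0$, the forward value minus the backward value is $E(0)-\int_0^1F<0$. Exactly one $\gamma\in(0,C]$ therefore matches them.

The matched solution satisfies $E\ge\omega(1-\omega)/C$. Hence
\[
a=W(0)\int_0^1\frac{d\omega}q=O(N),\qquad c=O(1/N),\qquad u=mL\omega+O(N).
\]
Also $p\ge0$ on $[0,\omega_1]$, so $u\ge0$ throughout. The left horizon satisfies $m\omega-o(1)\le\tan\theta_-\le m$ everywhere, and $\tan\theta_-=m\omega+o(1)$ on $[0,\omega_1]$.

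We check that $\cF$ satisfies \eqref{class}. On $[\delta,1]$ we have $S\ge u/s\to\infty$. Since $a=O(N)$, Lemma \ref{gain} applies with $\zeta=o(1)$ to any fixed $\psi<\pi/2$. Taking $\psi$ close to $\pi/2$ in \eqref{mono}, and using \eqref{Gam}, gives the lower bound.

For the upper bound, note that $p'=cq-F>0$ while $m\omega\le\nu/2$. By the lower bound on $E$, a forward chord that starts in $[0,\omega_1]$ and ends beyond this zone has slope at least $N/C$. So at each point of $[0,\omega_1]$, either $S=T=p$ or $T\ge N/C$. In both cases \eqref{up} gives
\[
\cF\le f(\pi/2)-\phi+m\omega+o(1)=-\nu+m\omega+o(1).
\]

Replacing $F$ by $\cF$, and updating the cap by Lemma \ref{cap}, therefore maps our compact convex set into itself. By uniqueness and compactness, $E$ and $\gamma$ depend continuously on the unknowns. By dominated convergence, so do $s(\omega)$ and $\cF$. A fixed point solves \eqref{front}, which proves Theorem \ref{t2}(b). \qed

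\section{Conclusions}

The tilting observed numerically in \cite{GO} is a provable property of equation \eqref{pde}. Every profile loses its shadows in finite time, and afterwards the beam bounds the slope of each face turned away from the sun. Scattered light can sustain tilted spikes against diffusion for all time. These spikes have flat backs along the beam and drift away from the sun. At large spacing their tilt \eqref{tilt} depends only on the albedo and the solar elevation. At albedo $1/2$, the construction covers every elevation in $[31^\circ,90^\circ)$ except the critical value $78.75^\circ$.

We have not proved that these waves are unique or stable, or that they emerge from an almost flat surface. The model also keeps only one reflection, omits the cosine factor in direct illumination, and cannot describe overhangs. Including these effects, together with vapor transport as in \cite{Cla}, would be needed for a quantitative comparison with field measurements.

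\end{document}
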